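\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obse}[thm]{Observation}
\newtheorem{rema}[thm]{Remark}
\newtheorem{remi}[thm]{Reminder}

\numberwithin{equation}{thm}
\setlist[enumerate]{label=(\thethm.\arabic*), leftmargin=*}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\dvr}{\mathrm{dvr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}

\title[Differential forms via Hensel's lemma]{Differential forms in the
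cdh-topology via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Huber, Kebekus and Kelly compared K\"ahler differentials over a perfect field
  with their cdh-sheafification and with their right Kan extension from smooth
  varieties.  Their comparison rests on a theorem of Gabber and Ramero, by which
  the differentials of a valuation ring over such a field have no torsion.  We
  give an elementary proof of the comparison that includes a proof of this
  input.  The argument works in every characteristic, and its main tools are
  Taylor's formula and Hensel's lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are two natural ways to improve the K\"ahler differentials $\Omega^n$ of a
singular variety $X$.  One can sheafify in the cdh-topology, which gives
$\Omega^n_{\cdh}$.  One can also declare a form on $X$ to be a compatible choice
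of forms on all smooth varieties mapping to $X$, which gives $\Omega^n_{\dvr}$.
The purpose of this note is to give a simple proof of the following theorem of
Huber, Kebekus and Kelly, which relates the two.

\begin{thm}[{\cite[Theorem~1.1]{HKK}}]\label{thm:main}
  Fix a perfect field $k$ and an integer $n \geq 0$.  Let $\tau$ be the rh-, cdh-
  or eh-topology on separated $k$-schemes of finite type.
  \begin{enumerate}
  \item\label{main:smooth} The map $\Omega^n(X) \to \Omega^n_\tau(X)$ is bijective
    for every smooth $X$.
  \item\label{main:mono} The presheaf $\Omega^n_{\dvr}$ is a $\tau$-sheaf, and
    $\Omega^n_\tau \to \Omega^n_{\dvr}$ is a monomorphism.
  \item\label{main:iso} If weak resolution of singularities holds over $k$, then
    $\Omega^n_\tau \to \Omega^n_{\dvr}$ is an isomorphism.
  \end{enumerate}
\end{thm}

The difficulty of Theorem~\ref{thm:main} lies in the next statement, whose
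essential case $n=1$ is quoted in \cite{HKK} from the book of Gabber and Ramero.
Our main contribution is a direct proof of it.

\begin{thm}[{cf.~\cite[Corollary~6.5.21]{GR}}]\label{thm:val}
  If $V$ is a valuation ring that contains a perfect field $k$, and $K$ is its
  fraction field, then $\Omega^n_{V/k} \to \Omega^n_{K/k}$ is injective for all $n
  \geq 0$.
\end{thm}

The idea is as follows.  We make $V$ henselian and pass to logarithmic forms.  We
then take a maximal subfield $F \subseteq K$ whose logarithmic forms span a
torsion-free module and, if $F \neq K$, an element $x \in K \setminus F$ of least
degree over $F$.  One application of Hensel's lemma shows that any logarithmic
form coming from $F(x)$ is, modulo those coming from $F$, a multiple of a single
form $\dlog(x-a)$ with $a \in F$.  This form is either redundant or independent of
the old ones.  In neither case can it create torsion, so $F$ was not maximal.

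\subsection{Comparison to known proofs}

Item~\ref{main:smooth} was first obtained by Geisser under strong resolution of
singularities, \cite{Gei}.  Characteristic zero is treated by Huber and J\"order
in \cite{HJ}, using Hironaka's theorem.  The unconditional proofs in \cite{HKK}
and in its sequel \cite{HK} both quote the theorem of Gabber and Ramero.

\subsubsection*{Valuation rings}

Gabber and Ramero derive their theorem from a study of the cotangent complex of
extensions of valuation rings, which draws on ramification theory,
\cite[Chapter~6]{GR}.  The most direct earlier proof that we know of is due to
Gabber and is presented in \cite[Appendix]{KST}.  It applies in characteristic
$p>0$.  It first determines the structure of purely inseparable extensions of
valuation rings, and then follows the cotangent complex up the tower $V \subseteq
V^{1/p} \subseteq V^{1/p^2} \subseteq \cdots$.

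The proof below uses no cotangent complex and no ramification theory, nor any form
of resolution, alteration or local uniformisation.  It never presents one
valuation ring as an algebra over another, and it does not distinguish extensions
by their value group, residue field or defect.

Its two lemmas have precursors.  Logarithmic differentials of valuation rings, and
their comparison with ordinary ones, go back to \cite[Chapter~6]{GR}; we claim no
novelty for the statement of Lemma~\ref{lem:log}.  Expanding a polynomial about a
root of one of its derivatives in order to avoid cancellation is a device from the
model theory of henselian fields.  It originates with Cohen, \cite{Coh}, and
Lemma~\ref{lem:taylor} is a variant of the version given by Flenner,
\cite[Section~3]{Fle}.  Differentials of simple extensions of valued fields have
been described through key polynomials by Novacoski and Spivakovsky, \cite{NS},
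and, for logarithmic forms in rank one, by Maex, \cite{Mae}.  In that language,
our choice of $x$ ensures that linear key polynomials suffice.

\subsubsection*{Descent}

The passage from valuation rings to proper birational morphisms,
Proposition~\ref{prop:kill}, is the compactness argument of
\cite[Proposition~A.3]{HKK}, with the closure of a graph in place of
compactifications.  The reduction to $n=1$ and the use of
Proposition~\ref{prop:kill} to prove injectivity also follow \cite{HKK}.  The rest
is shortened.  We check the sheaf property of $\Omega^n_{\dvr}$ by one induction
over smooth divisors.  This adapts the induction on codimension in
\cite[Section~4]{HKK}, but does not need the description of $\Omega^n_{\dvr}$ by
discrete valuation rings.  Item~\ref{main:smooth} then follows formally from
Item~\ref{main:mono}, so that flattening by blow-up and normal forms of covers are
not needed either.

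\subsection{Outline of the paper}

Section~\ref{sec:notation} contains the definitions and the textbook facts that we
use.  Theorem~\ref{thm:val} is proved in Section~\ref{sec:torsion}.
Section~\ref{sec:ext}, which is independent of it, shows that $\Omega^n_{\dvr}$ is
a sheaf.  The two are combined in Section~\ref{sec:cdh}.

\subsection{Open problems}

The methods of \cite{GR} and \cite{KST} also control the higher homology of the
cotangent complex of $V$.  Theorem~\ref{thm:main} does not require this, and we do
not know whether the present argument can be made to give it.  As in \cite{HKK},
Item~\ref{main:iso} remains conditional.

\section{Notation and conventions}\label{sec:notation}

\subsection{Global assumptions}

We work over a perfect field $k$ of characteristic $p \geq 0$.  Differentials are
relative to $k$ unless another base is shown.  We write $\Sch(k)$ for the category
of separated $k$-schemes of finite type, $\Sm(k)$ for its full subcategory of
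smooth schemes, and $\Omega^n$ for the presheaf $X \mapsto \Gamma(X,\Omega^n_X)$.
As $k$ is perfect, regular schemes in $\Sch(k)$ are smooth, and reduced ones are
smooth on a dense open set.  \emph{Weak resolution of singularities} is the
assertion that every reduced $X \in \Sch(k)$ is the target of a proper birational
morphism with smooth source.

\subsection{Topologies}

A \emph{cdp-morphism} is a proper morphism $X' \to X$ such that every point of $X$
has a preimage with the same residue field.  Such morphisms are stable under base
change.  Together with the Zariski, Nisnevich or \'etale covers, they generate the
rh-, cdh- or eh-topology, respectively.  The sheafification of $\Omega^n$ in a
topology $\tau$ is written $\Omega^n_\tau$.

\begin{obse}[Building cdp-morphisms]\label{obs:cdp}
  Let $X \in \Sch(k)$, and choose a proper birational morphism $Z' \to Z$ for every
  integral closed subscheme $Z \subseteq X$.  Then there are finitely many $Z_i$
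  such that $\coprod Z'_i \to X$ is a cdp-morphism.  Indeed, each $Z' \to Z$ is an
  isomorphism over a dense open $Z^\circ \subseteq Z$, and by noetherian induction
  finitely many of the $Z^\circ$ cover $X$.
\end{obse}

\subsection{Valuation rings and fields}

Valuation rings may have any rank.  Valuations are written multiplicatively, so
that $V = \{a \in K : |a| \leq 1\}$.  Of any two elements of $V$, one divides the
other.

\begin{remi}[Textbook facts]
  Let $V$ be a valuation ring and $K$ a field.
  \begin{enumerate}
  \item\label{f:hens} The henselisation $V^h$ is a valuation ring.  It is
    faithfully flat over $V$ and a filtered colimit of \'etale $V$-algebras,
    cf.~\cite[Tag~0ASK]{Sta}.
  \item\label{f:root} Over a henselian local ring, every simple root of the
    reduction of a polynomial, monic or not, lifts to a root,
    \cite[Tag~04GG]{Sta}.
  \item\label{f:free} Finitely generated torsion-free $V$-modules are free,
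    \cite[VI, \S3.6, Lemma~1]{Bou}.
  \item\label{f:rz} Every local subring of $K$ is dominated by a valuation ring of
    $K$.  The valuation rings of $K$ that contain a given subring form a
    quasi-compact space, with basic open sets $\{W : T \subseteq W\}$ for $T
    \subseteq K$ finite, \cite[VI, \S4 and \S17, Theorem~40]{ZS}.
  \item\label{f:dx} Let $F \subseteq K$ be a subfield and $x \in K \setminus F$.
    Then $dx \neq 0$ in $\Omega^1_{K/F}$ if the characteristic is zero and $x$ is
    transcendental over $F$, and also if the characteristic is $p>0$ and $K^p
    \subseteq F$.  In these cases $x$ belongs to a transcendence basis,
    respectively a $p$-basis, of $K/F$, cf.~\cite[Theorem~26.5]{Mat}.
  \end{enumerate}
\end{remi}

\section{Torsion-forms}\label{sec:torsion}

In Sections~\ref{ssec:log}--\ref{ssec:val}, the letter $V$ denotes a valuation
ring containing $k$, with maximal ideal $\fm$ and fraction field $K$.

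\subsection{Logarithmic forms}\label{ssec:log}

We first enlarge $\Omega^1_V$ so that $da/a$ makes sense for all $a \in K^\times$.

\begin{defi}[Logarithmic differentials]
  Let $M$ be the quotient of the $V$-module $\Omega^1_V \oplus (V \otimes_\bZ
  K^\times)$ by the relations $da = a \otimes a$, for $0 \neq a \in V$.  Write
  $\dlog a$ for the class of $1 \otimes a$.
\end{defi}

Thus $\dlog \colon K^\times \to M$ is a homomorphism whose image generates $M$, and
$da = a \dlog a$ for $0 \neq a \in V$.  The map $\Omega^1_V \to \Omega^1_K$ factors
through the $V$-linear map
\[
  \rho \colon M \to \Omega^1_K, \qquad \dlog a \mapsto da/a .
\]

\begin{lemm}[No forms are lost]\label{lem:log}
  The map $\Omega^1_V \to M$ is injective.
\end{lemm}

\begin{proof}
  Given $v_1, \dots, v_r \in V$ and non-zero $a_1, \dots, a_r \in V$, we have to
  show that
  \begin{equation}\label{eq:impl}
    \sum v_i a_i \otimes a_i = 0 \text{ in } V \otimes_\bZ K^\times
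    \quad\Longrightarrow\quad \sum v_i \, da_i = 0 \text{ in } \Omega^1_V .
  \end{equation}

  \subsubsection*{Step 1: Differentiating a multiplicative relation}

  Fix $0 \neq c \in V$.  For a divisor $u \in V$ of $c$, set $\delta(u) := (c/u)\,du
  \in \Omega^1_V$.  By the Leibniz rule, $\delta(uw) = \delta(u) + \delta(w)$
  whenever $uw$ divides $c$.  We claim that, for any divisors $u_i, w_j$ of $c$,
  \[
    u_1 \cdots u_s = w_1 \cdots w_t \quad\Longrightarrow\quad
    \sum \delta(u_i) = \sum \delta(w_j).
  \]
  If one product is empty, all factors are units and the claim is the Leibniz
  rule.  Otherwise we may assume by symmetry that $w_1 = u_1 w$ with $w \in V$.
  Then $\delta(w_1) = \delta(u_1) + \delta(w)$ and $u_2 \cdots u_s = w\, w_2 \cdots
  w_t$, and the claim follows by induction on $s+t$.

  \subsubsection*{Step 2: Elimination}

  We prove \eqref{eq:impl} by induction on $r$.  Let $k_0$ be the prime field and
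  $\Lambda := k_0 \otimes_\bZ K^\times$, so that $V \otimes_\bZ K^\times = V
  \otimes_{k_0} \Lambda$.  If the $a_i$ are linearly independent in $\Lambda$, then
  all $v_i$ vanish.  If not, there is a relation
  \[
    \prod_{i \in I} a_i^{n_i} = b^p,
  \]
  where $I$ is non-empty, the integers $n_i$ are invertible in $k$, and $b \in
  K^\times$, with $b=1$ if $p=0$.  Inverting the relation if necessary, assume that
  $b \in V$.  Choose $j \in I$ such that $c := a_j$ is divisible by all $a_i$ with
  $i \in I$.  Then $b$ divides a power of $c$, so it is a power of $c$ times a
  divisor of $c$.  Move the negative powers to the right and apply Step~1.  The
  factors of $b^p$ contribute a multiple of $p$, which is zero.  This gives the
  first of the identities
  \[
    \sum_{i \in I} n_i \frac{c}{a_i} \, da_i = 0, \qquad
    \sum_{i \in I} n_i \frac{c}{a_i} \, a_i \otimes a_i = c \otimes b^p = 0,
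  \]
  and the second is clear.  Subtracting $v_j/n_j$ times these from the two sums in
  \eqref{eq:impl} removes the $j$-th term.
\end{proof}

\subsection{Taylor expansions}

The following lemma finds a point about which finitely many polynomials expand
without cancellation.  Transcendental elements are given the degree~$\infty$.

\begin{lemm}[Expansion without cancellation]\label{lem:taylor}
  Assume that $V$ is henselian.  Let $F \subsetneq K$ be a subfield, and let $x$ be
  an element of $K \setminus F$ whose degree $m$ over $F$ is as small as possible.
  If $p>0$, assume that $m \leq p$.  Then, given a finite set $S \subset F[T]$ of
  non-zero polynomials of degree less than $m$, there exists $a \in F$ such that for
  every $f \in S$ the expansion $f = \sum c_i (T-a)^i$ satisfies
  \[
    |c_i (x-a)^i| \leq |f(x)| \quad \text{for all } i.
  \]
\end{lemm}

\begin{proof}
  Enlarge $S$ so that it contains $T$ and all non-zero derivatives of its members.
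  No member of $S$ vanishes at $x$.  The positive integers less than $m$ are units
  in $V$, so Taylor's formula is available and non-constant members of $S$ have
  non-zero derivative.

  Among the non-constant $g \in S$ that minimise $|g(x)/g'(x)|$, pick one of least
  degree, and set $h := g(x)/g'(x)$.  Then $|h f'(x)| \leq |f(x)|$ for all $f \in S$,
  with strict inequality for $f = g'$.  Applying this to successive derivatives, we
  find that
  \begin{align*}
    |h^i f^{(i)}(x)| &\leq |f(x)| && \text{for } f \in S,\ i \geq 0, \\
    |h^i g^{(i)}(x)| &< |h g'(x)| = |g(x)| && \text{for } i \geq 2 .
  \end{align*}
  In terms of a new variable $U$, this says that
  \[
    \frac{f(x+hU)}{f(x)} \in V[U] \quad \text{for } f \in S, \qquad
    \frac{g(x+hU)}{g(x)} \equiv 1 + U \pmod{\fm V[U]} .
  \]
  By Hensel's lemma~\ref{f:root}, there is $u \in V$ such that $a := x + hu$ is a
  root of $g$.  The degree of $a$ over $F$ is at most $\deg g < m$, so $a \in F$ by
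  minimality of $m$.  Finally, for $f \in S$,
  \[
    \sum c_i (x-a)^i U^i = f\bigl(a + (x-a)U\bigr) = f\bigl(x + hu(1-U)\bigr)
    \in f(x) \cdot V[U]. \qedhere
  \]
\end{proof}

\subsection{Forms on valuation rings}\label{ssec:val}

\begin{prop}[Logarithmic forms have no torsion]\label{prop:rho}
  If $V$ is henselian, then $\rho \colon M \to \Omega^1_K$ is injective.
\end{prop}

\begin{proof}
  For a subfield $F \subseteq K$, let $M_F \subseteq M$ be the $V$-submodule
  generated by $\dlog F^\times$.  Set $F_0 := k$ if $p=0$ and $F_0 := K^p$ if $p>0$.
  Then $M_{F_0} = 0$, and $k \subseteq F_0$ because $k$ is perfect.  By Zorn's lemma
  there is a maximal subfield $F \supseteq F_0$ such that $\rho$ is injective on
  $M_F$.  Since $M_K = M$, we need to show that $F = K$.

  Suppose not, and choose $x \in K \setminus F$ of least degree $m$ over $F$.  If
  $p>0$, then $x^p \in F$ and so $m \leq p$.  Let $\omega \in M_{F(x)}$ satisfy
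  $\rho(\omega) = 0$.  We will show that $\omega \in M_F$.  This forces $\omega = 0$,
  so that $F(x)$ contradicts the maximality of $F$.

  \subsubsection*{Step 1: Reduction to one generator}

  Every element of $F(x)^\times$ is a quotient of values at $x$ of polynomials of
  degree less than $m$.  Hence $\omega$ is a $V$-linear combination of forms $\dlog
  f(x)$, where $f$ runs through a set $S$ as in Lemma~\ref{lem:taylor}.  If $p=0$ and
  $x$ is algebraic over $F$, with minimal polynomial $P$, add $P'$ to $S$.  Let $a
  \in F$ be given by the lemma, and set $y := x-a$.

  Consider any polynomial $f = \sum c_i (T-a)^i \in F[T]$ and any $e \in K^\times$
  such that all $t_i := c_i y^i/e$ lie in $V$.  For $c_i \neq 0$ we have $dt_i = t_i
  (\dlog c_i + i \dlog y - \dlog e)$ in $M$.  Summing over $i$ gives
  \begin{equation}\label{eq:key}
    d\Bigl(\frac{f(x)}{e}\Bigr) \equiv \frac{y f'(x)}{e} \dlog y -
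    \frac{f(x)}{e} \dlog e \pmod{M_F},
  \end{equation}
  where $yf'(x)/e = \sum i t_i$ and $f(x)/e = \sum t_i$ lie in $V$.  For $f \in S$
  the lemma allows us to take $e = f(x)$.  The left side is then $d(1) = 0$, so
  $\dlog f(x) \in M_F + V \dlog y$.  Therefore
  \[
    \omega \equiv v \dlog y \pmod{M_F} \qquad \text{for some } v \in V.
  \]

  \subsubsection*{Step 2: The case where $p>0$ or $x$ is transcendental}

  The composite of $\rho$ with $\Omega^1_K \to \Omega^1_{K/F}$ kills both $M_F$ and
  $\omega$.  Thus $v \, dx/y = 0$ in $\Omega^1_{K/F}$.  By \ref{f:dx} we get $v=0$,
  and so $\omega \in M_F$.

  \subsubsection*{Step 3: The case where $p=0$ and $x$ is algebraic}

  Write $P = \sum c_i (T-a)^i$.  Since $P' \in S$ and positive integers are units in
  $V$, we have $|c_i y^i| \leq |y P'(x)|$ for all $i \geq 1$.  The same bound holds
  for $i=0$, because $\sum c_i y^i = P(x) = 0$.  We may therefore apply
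  \eqref{eq:key} with $f = P$ and $e = yP'(x)$.  It reads $0 \equiv \dlog y$, and
  again $\omega \in M_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
  By \ref{f:hens}, the module $\Omega^1_V$ embeds into $\Omega^1_V \otimes_V V^h =
  \Omega^1_{V^h}$.  The latter is torsion-free, by Lemma~\ref{lem:log} and
  Proposition~\ref{prop:rho} applied to $V^h$.  So $\Omega^1_V$ is torsion-free, and
  by \ref{f:free} it is a filtered union of free modules.  Its exterior power
  $\Omega^n_V$ is then a filtered colimit of free modules, and hence embeds into
  $\Omega^n_V \otimes_V K = \Omega^n_K$.
\end{proof}

\subsection{Forms on varieties}

\begin{prop}[{Removing torsion birationally, cf.~\cite[Theorem~5.8]{HKK}}]
  \label{prop:kill}
  Let $X \in \Sch(k)$ be integral, and let $\omega \in \Omega^n(X)$ vanish at the
  generic point.  Then $\omega$ pulls back to zero under some proper birational
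  morphism $X' \to X$.
\end{prop}

\begin{proof}
  Let $K$ be the function field of $X$, and fix a finite cover of $X$ by non-empty
  affine open sets.  Let $\Spec A$ be one of them, and let $V \supseteq A$ be a
  valuation ring of $K$.  By Theorem~\ref{thm:val}, $\omega$ vanishes in
  $\Omega^n_V$.  As $\Omega^n$ commutes with filtered colimits of rings, $\omega$
  already vanishes in $\Omega^n_{A[T]}$ for some finite set $T \subseteq V$.  By
  \ref{f:rz}, we can select finitely many of these sets $T$ so that every valuation
  ring of $K$ containing $A$ contains one of them.

  Let $\Sigma \subseteq K$ be the union of the selected sets, over all members of
  the cover.  Let $X'$ be the closure of the graph of the rational map $X
  \dashrightarrow (\bP^1)^\Sigma$ that $\Sigma$ defines.  It is integral, and proper
  and birational over $X$.

  Let $z \in X'$ be a point, lying over $\Spec A$, say.  Choose a valuation ring $V$
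  of $K$ that dominates $\cO_{X',z}$, and a set $T \subseteq V$ selected for $A$.
  Each $t \in T$ defines a morphism $X' \to \bP^1$, so either $t \in \cO_{X',z}$ or
  $1/t \in \fm_z$.  The second option is excluded, since $t \in V$.  Hence $A[T]
  \subseteq \cO_{X',z}$, and the pull-back of $\omega$ has zero germ at $z$.
\end{proof}

\section{Extension from smooth schemes}\label{sec:ext}

\subsection{Definition}

\begin{defi}[{Dvr differentials, \cite[Definition~5.2]{HKK}}]
  For $X \in \Sch(k)$, an element of $\Omega^n_{\dvr}(X)$ is a family of forms $s_f
  \in \Omega^n(Y)$, indexed by the morphisms $f \colon Y \to X$ with $Y \in \Sm(k)$,
  that is \emph{compatible}: $g^* s_f = s_{f \circ g}$ for every morphism $g \colon
  Y' \to Y$ in $\Sm(k)$.
\end{defi}

In other words, $\Omega^n_{\dvr}$ is the right Kan extension of $\Omega^n|_{\Sm(k)}$
to $\Sch(k)$.  Pull-back of forms defines a morphism $\Omega^n \to \Omega^n_{\dvr}$,
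which is bijective on smooth schemes.

\subsection{Descent}

\begin{prop}[Descent for dvr differentials]\label{prop:sheaf}
  The presheaf $\Omega^n_{\dvr}$ is an eh-sheaf, and hence also a cdh- and an
  rh-sheaf.
\end{prop}

\begin{proof}
  Since \'etale covers and cdp-morphisms are stable under base change, it is enough
  to check the sheaf condition for a cover $\{X_i \to X\}$ of one of these two
  kinds, \cite[II, \S2]{SGA4}.

  \subsubsection*{Step 1: Reduction to smooth $X$}

  Call $f \colon Y \to X$ \emph{liftable} if $Y$ is smooth and $f$ factors through
  some $X_i$.  Suppose we are given sections of $\Omega^n_{\dvr}$ on the $X_i$ that
  agree on all $X_i \times_X X_j$.  They define a compatible family of forms $s_f$
  indexed by the liftable $f$; the choice of lift is irrelevant, because two lifts
  give a morphism $Y \to X_i \times_X X_j$.  It thus suffices to show that every
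  compatible family indexed by the liftable morphisms extends uniquely to an element
  of $\Omega^n_{\dvr}(X)$.  For smooth $X$, this is the following statement.
  \begin{equation}\label{eq:star}
    \text{There is a unique $\omega \in \Omega^n(X)$ with $f^*\omega = s_f$ for all
      liftable $f$.}
  \end{equation}
  The general case follows from the smooth one.  Indeed, for any $g \colon Y \to X$
  with $Y$ smooth, \eqref{eq:star} for the induced cover of $Y$ determines $s_g$.  By
  the uniqueness in \eqref{eq:star}, these forms are compatible and extend the given
  family.

  For an \'etale cover of a smooth $X$, all $X_i$ and $X_i \times_X X_j$ are smooth,
  and \eqref{eq:star} is \'etale descent for sections of $\Omega^n_X$.  It remains to
  prove \eqref{eq:star} for a cdp-morphism $X' \to X$.  We may assume that $X$ is
  connected, and we use induction on $\dim X$.

  \subsubsection*{Step 2: Construction of $\omega$}

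  The generic point of $X$ lifts to $X'$.  By the valuative criterion of properness,
  the lift extends over an open set $U$ that contains all points of codimension at
  most one.  The inclusion $j \colon U \to X$ is therefore liftable.  As $X$ is
  normal and $\Omega^n_X$ is locally free, $s_j$ extends to a unique form $\omega \in
  \Omega^n(X)$.  This is the only candidate for \eqref{eq:star}.

  \subsubsection*{Step 3: Verification}

  Let $f \colon Y \to X$ be liftable.  To check that $f^*\omega = s_f$, we may assume
  that $Y$ is connected, and we may replace it by any dense open subset.  Let $x \in
  X$ be the image of its generic point.  If $x \in U$, we can arrange that $f$
  factors through $j$, and we are done.

  Otherwise $\fm_x \neq 0$.  Near $x$, an element of $\fm_x \setminus \fm_x^2$ cuts
  out a smooth, connected, locally closed subscheme $H \ni x$ of codimension one.
  After shrinking $Y$, the morphism $f$ factors through $H$.  By induction,
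  \eqref{eq:star} holds for $X' \times_X H \to H$.  It yields a form $\omega_H \in
  \Omega^n(H)$ that pulls back to $s_g$ for every liftable $g$ that factors through
  $H$.  Taking for $g$ the inclusion of $H \cap U$, we see that $\omega_H$ and
  $\omega|_H$ agree on $H \cap U$.  This set contains the generic point of $H$, so
  $\omega_H = \omega|_H$.  Taking $g = f$ now gives $s_f = f^*\omega$.
\end{proof}

\section{cdh-differentials}\label{sec:cdh}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:sheaf}, $\Omega^n_{\dvr}$ is a $\tau$-sheaf.  The morphism
  $\Omega^n \to \Omega^n_{\dvr}$ therefore factors through $\Omega^n_\tau$.

  \subsubsection*{Step 1: Proof of \ref*{main:mono}}

  Sheafification is exact, so it is enough to show that every $\omega$ in the kernel
  of $\Omega^n(X) \to \Omega^n_{\dvr}(X)$ vanishes on a $\tau$-cover of $X$.  If $Z
  \subseteq X$ is an integral closed subscheme, then $\omega$ vanishes on the smooth
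  locus of $Z$, which is dense.  Proposition~\ref{prop:kill} gives a proper
  birational morphism $Z' \to Z$ with $\omega|_{Z'} = 0$.  By
  Observation~\ref{obs:cdp}, finitely many of the $Z'$ form the required cover.

  \subsubsection*{Step 2: Proof of \ref*{main:smooth}}

  If $X$ is smooth, then the composite
  \[
    \Omega^n(X) \to \Omega^n_\tau(X) \to \Omega^n_{\dvr}(X)
  \]
  is bijective.  The second map is injective by Step~1, so both are bijective.

  \subsubsection*{Step 3: Proof of \ref*{main:iso}}

  Under weak resolution of singularities, Observation~\ref{obs:cdp} provides every $X
  \in \Sch(k)$ with a cdp-morphism $X' \to X$ whose source is smooth.  Since
  $\Omega^n_{\dvr}(X') = \Omega^n(X')$, every section of $\Omega^n_{\dvr}$ comes
  $\tau$-locally from $\Omega^n$.  The monomorphism of sheaves $\Omega^n_\tau \to
  \Omega^n_{\dvr}$ is thus also an epimorphism, and hence an isomorphism.
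\end{proof}

\end{document}
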